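\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Interacting particles in a Bernoulli potential]{Localization near the edge for interacting particles in a Bernoulli potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ particles on $\Z^d$ with a finite range interaction, moving in an i.i.d.\ potential whose law is bounded and non-degenerate but otherwise arbitrary. The Bernoulli law is the main example. We prove Anderson and dynamical localization near the bottom of the spectrum for every interaction when $d=1$, and for every interaction that binds the particles when $d\geq2$. On $\Z^2$ this covers all attractive interactions. The proof adapts the Wegner estimate of Ding--Smart, which combines weak unique continuation with a generalized Sperner theorem, to perturbations of unbounded rank.
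\end{abstract}

\maketitle

\section{Introduction}

\subsection{Interacting particles}

The $N$-particle Anderson model is the operator
\begin{equation*}
H=H^0_N+\sum_{j=1}^N V_{x_j},\qquad H^0_N=-\Delta+\sum_{i<j}w(x_i-x_j),
\end{equation*}
on $\ell^2((\Z^d)^N)$. Here $\Delta$ is the lattice Laplacian of $\Z^{Nd}$, and $w:\Z^d\to\R$ is even and finitely supported. The variables $V_u$, $u\in\Z^d$, are i.i.d., bounded, and not constant. We normalize so that their support has minimum $0$ and maximum $v$.

Let $E_N=\inf\sigma(H^0_N)$. This is almost surely the bottom of both the spectrum and the essential spectrum of $H$. Placing two groups of particles far apart shows that $E_N\leq E_n+E_{N-n}$. We say that $w$ \emph{binds} $N$ particles if this inequality is strict for all $1\leq n<N$. Write $|\cdot|$ for the maximum norm, and $d_H(x,y)$ for the Hausdorff distance between $\{x_1,\dots,x_N\}$ and $\{y_1,\dots,y_N\}$.

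\begin{theorem}\label{t.main}
Let $N\geq2$. Suppose that $d=1$, or that $d\geq2$ and $w$ binds $N$ particles. For every $p>0$ there is an $\ep>0$ such that the following hold with $I=[E_N,E_N+\ep]$.
\begin{enumerate}
\item Almost surely, $H$ has pure point spectrum in $I$, with exponentially decaying eigenfunctions.
\item Almost surely, $\sup_t\sum_y|y|^s|\ip{\delta_y}{e^{-itH}1_I(H)\delta_x}|^2<\infty$ for all $x$ and all $s>0$.
\item $\mathbb E\sup_t|\ip{\delta_y}{e^{-itH}1_I(H)\delta_x}|\leq C(1+d_H(x,y))^{-p}$ for all $x,y$.
\end{enumerate}
\end{theorem}

There is no condition on the strength of the disorder. If $w\leq0$ binds two particles, then it binds any number of them (Lemma \ref{l.attractive}). So the theorem applies, for all $N$, to every non-zero $w\leq0$ on $\Z^2$, and to $w=-\lambda1_{\{0\}}$ with $\lambda>4d$ in every dimension.

Conjugating by the checkerboard sign exchanges the two edges of the spectrum and replaces $(w,V)$ by $(-w,v-V)$. The corresponding repulsive interactions are therefore covered at the upper edge. We do not treat the lower edge in $d\geq2$ without binding, and that case remains open.

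\subsection{Background}

For one particle in a Bernoulli potential, localization is due to Carmona--Klein--Martinelli \cite{CKM} on $\Z$. Near the edge, it is due to Bourgain--Kenig \cite{BK} on $\R^d$, Ding--Smart \cite{DS} on $\Z^2$, Li--Zhang \cite{LZ} on $\Z^3$, and Li--Liu--Zhang \cite{LLZ} on all $\Z^d$.

For interacting particles, localization was first proved by Chulaevsky--Suhov \cite{CS} and Aizenman--Warzel \cite{AW}. See Klein--Nguyen \cite{KN} for stronger conclusions and Ekanga \cite{E1} for low energies. These works assume that the distribution function of $V_u$ is at least log-H\"older continuous. This leaves the following question.

\begin{problem}
Prove localization for $N\geq2$ interacting particles in an i.i.d.\ Bernoulli potential.
\end{problem}

We know of two earlier approaches. Chulaevsky \cite{C} treats two particles in $d\geq2$, with Bernoulli amplitudes multiplying a special single-site profile of infinite range. The potential at each site then has a smooth density. The preprints of Ekanga \cite{E2,E3} state Wegner bounds and localization in $d=1$ for sufficiently weak interactions, by perturbation from one particle. We do not use those statements. To our knowledge, Theorem \ref{t.main} is the first result on this problem in any dimension $d\geq2$, and the first in $d=1$ without a smallness condition on the interaction.

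\subsection{Resolvent estimate}

Let $H_Q$ be the restriction of $H$ to a cube $Q=Q_1\times\dots\times Q_N$, with zero boundary conditions. Most of our work goes into the following Wegner estimate.

\begin{theorem}\label{t.wegner}
Suppose that $d=1$ and $N\geq1$, or that $d\geq2$ and $w$ binds $N\geq2$ particles. For every $q>0$ there is an $\ep>0$ such that, for every $E\leq E_N+\ep$ and every cube $Q$ of sufficiently large radius $L$,
\begin{equation*}
\P[\dist(E,\sigma(H_Q))<e^{-L^{1/4}}]\leq L^{-q}.
\end{equation*}
The threshold for $L$ does not depend on $E$ or $Q$. When $d=1$, the bound also holds conditionally on the potential outside any one factor $Q_j$.
\end{theorem}

\subsection{Outline}

Our starting point is the idea of Ding--Smart \cite{DS} that a sparse form of unique continuation is enough for a Wegner estimate. One pairs it with a version of Sperner's theorem in which only some changes of the potential need to destroy a resonance, and with a spectral gap found by pigeonholing.

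Two things go wrong when $N\geq2$. First, a cube has about $L^{Nd}$ points but only about $L^d$ random variables. This is far too few for the union bounds behind the random unique continuation theorems of \cite{DS,LLZ}. We use only the fact that a solution is not too small along a path. Second, changing one $V_u$ is a perturbation of rank about $L^{(N-1)d}$. It can push other eigenvalues across $E$, and then its effect on the resolvent has no sign.

Section \ref{s.sperner} contains two Sperner-type lemmas suited to this situation. In Section \ref{s.line} we take $d=1$. We find $n$ nested pairs of sites for which all $2^n$ choices of potential are totally ordered, after taking a Schur complement. This chain is much longer than the number of eigenvalues, so crossings do no harm.

In Section \ref{s.bound} we take $d\geq2$. Binding provides sites at which the response has a sign. They play the role of the free sites of \cite{BK}. We expose the potential in slabs, and find in each slab one such site whose effect later slabs cannot undo. Layer by layer arguments for one particle appear in Imbrie \cite{I} and Liu--Shi--Zhang \cite{LSZ}.

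Section \ref{s.msa} deduces Theorem \ref{t.main}. It follows \cite{DK,CS,KN} and is included for completeness.

\section{Preliminaries}

\subsection{Notation}

Constants $C,c>0$ may depend on $d$, $N$, $w$, and the law of $V$. Points of $\Z^d$ are \emph{sites}, and points of $(\Z^d)^N$ are \emph{configurations}. For a site $u$, let $\bu=(u,\dots,u)$, and let $\nu_u(x)$ be the number of particles of $x$ at $u$. The random part of $H$ is $\mathbf V=\sum_uV_u\nu_u$. We write $\|f\|_A$ for the $\ell^2$ norm on $A$.

Fix $b,\kappa>0$ such that $\P[V_u\leq b]\geq2\kappa$ and $\P[V_u\geq3b]\geq2\kappa$. A site is \emph{high} if $V_u\geq b$. Theorem \ref{t.wegner} is trivial for $E<E_N-1$, so in its proof we assume $E\geq E_N-1$.

\subsection{Cubes}

Let $B_s(u)$ and $Q_s(x)$ be the cubes of radius $s$ about a site and a configuration. The \emph{support} of $Q=Q_1\times\dots\times Q_N$ is $\bigcup_jQ_j$. We call $Q$ \emph{split} if the particles divide into two non-empty groups whose factors are farther apart than the range of $w$. In that case $Q=Q'\times Q''$ and $H_Q=H_{Q'}\otimes1+1\otimes H_{Q''}$. The support of an unsplit cube of large radius $s$ has diameter at most $3Ns$.

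If $x\in Q$ and $Q$ has radius at least $s$, let $Q^s(x)$ be the cube of radius $s$ in $Q$ whose center is closest to $x$ in each coordinate. It increases with $s$, lies in $Q_{2s}(x)$, and satisfies $\dist(x,Q\setminus Q^s(x))>s$.

\subsection{Basic estimates}

Write $R_Q=(H_Q-E)^{-1}$, extended by zero. If $x\in Q'\subseteq Q$, the geometric resolvent identity reads
\begin{equation}\label{e.gri}
f(x)=(R_{Q'}(H_Q-E)f)(x)+\sum_{z\in Q',\ z'\in Q\setminus Q',\ z\sim z'}R_{Q'}(x,z)f(z').
\end{equation}
If $(H_Q-E)f=0$ in $Q\cap Q_r(x)$ and $\zeta$ is the indicator of this set, then $\zeta f=R_Q[H_Q,\zeta]f$. Hence
\begin{equation}\label{e.cut}
\max_{|z-x|\leq r}|f(z)|\leq C|Q|\,\|R_Q\|\max_{r\leq|z-x|\leq r+1}|f(z)|.
\end{equation}
We use the Combes--Thomas estimate in the following form. If $K$ is a Schr\"odinger operator on a subset of $\Z^{Nd}$ and $K\geq\gamma\in(0,1]$, then $\|1_AK^{-1}1_B\|\leq2\gamma^{-1}e^{-c\gamma\dist(A,B)}$.

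Our only unique continuation input is the cone property, as in \cite{LZ}.

\begin{lemma}\label{l.cone}
Let $e$ be a signed coordinate vector of $\Z^{Nd}$. If $x,x+e\in Q$, $|\lambda|\leq C$, and $H_Q\psi=\lambda\psi$ at $x+e$, then $|\psi(y)|\geq c|\psi(x)|$ for some $y\in Q$ with $|y-x|\leq2$ and $(y-x)\cdot e\in\{1,2\}$.
\end{lemma}

\begin{proof}
Solve the equation at $x+e$ for $\psi(x)$.
\end{proof}

\subsection{The bottom of the spectrum}

Let $\chi_k$ be the indicator of the configurations that have a particle within distance $k$ of a high site.

\begin{lemma}\label{l.coercive}
$H-E_N\geq\gamma_k\chi_k$, where $\gamma_k=e^{-C(k+1)}$.
\end{lemma}

\begin{proof}
For $t\in(0,1)$, let $T=H^0_N-E_N+t$ and $h=T^{-1}\delta_0$. Then $h>0$ and $Th\geq0$, so $h(y)\leq Ch(x)$ whenever $x\sim y$. For real, finitely supported $\psi$, we have
\begin{equation*}
\ip\psi{T\psi}=\sum_{\{x,y\}:\,x\sim y}h(x)h(y)\Big(\frac{\psi(x)}{h(x)}-\frac{\psi(y)}{h(y)}\Big)^2+\sum_x\psi(x)^2\frac{Th(x)}{h(x)}.
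\end{equation*}
Put $\mathcal E=\ip\psi{(H-E_N)\psi}$. Letting $t\to0$ gives $\sum_x(|\psi(x+e)|-C|\psi(x)|)_+^2\leq C\mathcal E$ for each signed coordinate vector $e$. Thus, if $S'$ is a unit translate of $S\subseteq\Z^d$, then
\begin{equation*}
\|\psi\|^2_{\{x_j\in S'\}}\leq C\|\psi\|^2_{\{x_j\in S\}}+C\mathcal E.
\end{equation*}
When $S$ is the set of high sites, $\|\psi\|^2_{\{x_j\in S\}}\leq\mathcal E/b$. Enlarge $S$ by its neighbors $dk$ times and sum over $j$.
\end{proof}

\begin{remark}\label{r.net}
Let $d\geq2$ and $k(s)=\lceil(\log s)^{2/3}\rceil$. For large $s$ we have $\gamma_{k(s)}\geq s^{-1/16}$. Given $Cs^d$ sites, the probability that one of them has no high site within distance $k(s)$ is at most $Cs^d(1-\kappa)^{k(s)^2}$. This decays faster than any power of $s$. The same bound holds if one prescribed site is not allowed to count as high.
\end{remark}

\begin{lemma}\label{l.tube}
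Suppose $g=\min_{1\leq n<N}(E_n+E_{N-n})-E_N>0$. Then
\begin{equation*}
H^0_N-E_N+g1_X\geq g/2,\qquad\text{where }X=\{x:\max_{i,j}|x_i-x_j|\leq C\}.
\end{equation*}
\end{lemma}

\begin{proof}
Take a partition of unity $\sum\zeta_\alpha^2=1$ subordinate to cubes of radius $s$, with bounded overlap and gradients at most $C/s$. The IMS formula gives $H^0_N\geq\sum\zeta_\alpha H^0_N\zeta_\alpha-Cs^{-2}$. Fix $s$ so that the error is at most $g/2$. On split cubes $H^0_N\geq E_N+g$, and the unsplit cubes lie in $X$.
\end{proof}

The next lemma is needed only for the examples in the introduction.

\begin{lemma}\label{l.attractive}
If $w\leq0$ and $E_2<0$, then $w$ binds $N$ particles for all $N\geq2$. Moreover, $E_2$ is the bottom of the spectrum of $-2\Delta+w$ on $\Z^d$.
\end{lemma}

\begin{proof}
Let $H^0_n$ act on functions invariant under simultaneous translation of the particles, with norm $(\sum_{x_2,\dots,x_n}\Phi^2)^{1/2}$. The bottom of its spectrum is again $E_n$. One inequality follows by multiplying $\Phi$ by a slow cutoff in $x_1$. The other follows by taking $\Phi(x)=(\sum_u\psi(x+\bu)^2)^{1/2}$. For $n=2$ this is the second assertion.

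If $n\geq2$ particles are bound, Lemma \ref{l.tube} passes to invariant functions, on which $1_X$ has finite rank. So there is a normalized invariant $\Phi_n$ with $H^0_n\Phi_n=E_n\Phi_n$. Put $\Phi_1=1$. By induction on $N$, we may test $H^0_N$ against $(\Phi_n\otimes\Phi_{N-n})f(x_1,x_{n+1})$ with $\|f\|=1$. Discard all interactions between the two groups except $w(x_1-x_{n+1})$. The identity in the proof of Lemma \ref{l.coercive} and Cauchy--Schwarz bound the energy by $E_n+E_{N-n}+\ip f{H^0_2f}$. Thus $E_N\leq E_n+E_{N-n}+E_2$.
\end{proof}

When $d=2$, recurrence gives $E_2<0$ for every non-zero $w\leq0$. In any dimension, testing against $\delta_0$ gives $E_2\leq4d+w(0)$.

\section{Two Sperner-type lemmas}\label{s.sperner}

The first lemma says that few members of a chain of matrices can be resonant. It takes the place of the eigenvalue variation in \cite[Lemma 5.1]{DS}.

\begin{lemma}\label{l.chain}
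Let $S_1\leq\dots\leq S_T$ be real symmetric $M\times M$ matrices of norm at most $A$, and let $\eta>0$. At most $2M\arsinh(A/\eta)$ indices $t<T$ admit a real vector $\varphi$ with
\begin{equation*}
\|\varphi\|\leq1,\qquad\|S_t\varphi\|\leq\eta,\qquad\ip\varphi{(S_{t+1}-S_t)\varphi}\geq6\eta.
\end{equation*}
\end{lemma}

\begin{proof}
The function $F(S)=\operatorname{trace}\arsinh(S/\eta)$ is non-decreasing along the chain and has modulus at most $M\arsinh(A/\eta)$. We show that it gains at least $1$ at each such $t$.

Let $S=S_t$, $P=S_{t+1}-S_t$, and $f=P\varphi/\ip\varphi{P\varphi}^{1/2}$. Then $S'=S+f\otimes f\leq S_{t+1}$ and $\ip f\varphi^2\geq6\eta$. Since $\|(S+i\eta)\varphi\|^2\leq2\eta^2$,
\begin{equation*}
\Big|\frac{\det(S'-i\eta)}{\det(S-i\eta)}\Big|=|1+\ip f{(S-i\eta)^{-1}f}|\geq\eta\|(S-i\eta)^{-1}f\|^2\geq\frac{\ip f\varphi^2}{2\eta}\geq3.
\end{equation*}
Each ordered eigenvalue is at least as large for $S'$ as for $S$, and $\frac d{d\lambda}\log|\lambda-i\eta|\leq\frac d{d\lambda}\arsinh(\lambda/\eta)$. Hence $F(S')-F(S)\geq\log3$.
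\end{proof}

The second lemma is a sequential relative of \cite[Theorem 4.2]{DS}. It asks for only one forbidden change in each block of sites.

\begin{lemma}\label{l.blocks}
Let $F_0,\dots,F_T$ be disjoint sets of sites and $\cA$ an event. Suppose that, for each $i\geq1$ and each choice of the potential on $F_0\cup\dots\cup F_{i-1}$, there is a set $U\subseteq F_i$ such that
\begin{enumerate}
\item $|U|\leq n$
\item for every $V\in\cA$ extending this choice, there is a $u\in U$ such that no $V'\in\cA$ has $|V'_u-V_u|\geq b$ and $V'=V$ on $(F_0\cup\dots\cup F_i)\setminus\{u\}$.
\end{enumerate}
Then $\P[\cA]\leq(1+\kappa/n)^{-T}$.
\end{lemma}

\begin{proof}
Fix the potential on $F_0\cup\dots\cup F_{i-1}$. Let $A$ be the set of potentials on $F_i$ given which $\cA$ has positive probability. If $A$ is non-empty, so is $U$. Resampling a uniformly chosen site of $U$ preserves the law. Whatever the old value, the new one differs from it by at least $b$ with probability at least $\kappa$. So each element of $A$ leaves $A$ with probability at least $\kappa/n$, and $1-\P[A]\geq\P[A]\kappa/n$. Now use backward induction on $i$.
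\end{proof}

\section{Wegner estimate on the line}\label{s.line}

In this section $d=1$.

\subsection{Decay across high sites}

It is important that $C$ and $\theta$ below do not depend on $k$.

\begin{lemma}\label{l.wall}
There is a $\theta\in(0,1)$ such that, if
\begin{enumerate}
\item $\rho:Q\to\Z$ is $1$-Lipschitz
\item $\lambda\leq E_N+\gamma_k/2$
\item $\chi_k=1$ and $H_Q\psi=\lambda\psi$ on $\{\rho\geq1\}$
\item $s\geq1$ and $\chi_1=1$ on $\{s-1\leq\rho\leq s\}$,
\end{enumerate}
then $a_s=\|\psi\|^2_{\{\rho=s\}}$ and $t_s=\|\chi_1\psi\|^2_{\{\rho\geq s\}}$ satisfy
\begin{equation*}
t_s\leq Ca_{s-1},\qquad t_s\leq\theta t_{s-1},\qquad\gamma_k\|\psi\|^2_{\{\rho\geq s\}}\leq Ct_{s-1}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $f=\psi1_{\{\rho\geq s\}}$. By Lemma \ref{l.coercive},
\begin{equation*}
\ip f{(H-\lambda)f}\geq\tfrac12\ip f{(H-E_N)f}\geq\tfrac12\max\{\gamma_1t_s,\gamma_k\|f\|^2\}.
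\end{equation*}
By the equation, the left side is the sum of $\psi(x)\psi(y)$ over neighbors with $\rho(x)=s$ and $\rho(y)=s-1$. This is at most $C(a_sa_{s-1})^{1/2}$. To finish, use $a_s\leq t_s$ and $a_{s-1}=t_{s-1}-t_s$.
\end{proof}

\subsection{Nests}

We use a Bernoulli decomposition, as in \cite{AGKW}. Write $V_u=\alpha_u+\beta_u\xi_u$, where the $\xi_u$ are independent fair bits, independent of the i.i.d.\ pairs $(\alpha_u,\beta_u)$. With probability $2\kappa$, draw $\alpha_u$ and $\alpha_u+\beta_u$ from the law of $V_u$ conditioned on $[0,b]$ and on $[3b,v]$, respectively. Otherwise set $\beta_u=0$ and draw $\alpha_u$ from the remaining mass. Both $\{\beta_u\geq b\}$ and $\{\alpha_u\geq b\}$ have probability at least $\kappa$.

Divide $\Z$ into cells of $2h+1$ sites, where $h$ is fixed in the next proof. A cell is \emph{open} if $\beta_u\geq b$ at its center and $\alpha_u\geq b$ at its other sites.

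\begin{definition}
A $k$-nest of depth $n$ is a list $l_1<\dots<l_n<r_n<\dots<r_1$ of centers of open cells such that every site of $[l_1,r_1]$ is within distance $k$ of a site with $\alpha_u\geq b$.
\end{definition}

Fix a nest, all pairs $(\alpha_u,\beta_u)$, and all bits off the nest. For $\tau\in\{0,1\}^n$, let $H_\tau$ be $H_Q$ with $\xi_{l_i}=\xi_{r_i}=\tau_i$. Call $\tau$ \emph{resonant} if $H_\tau$ has an eigenfunction such that
\begin{itemize}
\item its eigenvalue is within $e^{-L^{1/4}}$ of $E$
\item its modulus is maximal at some $x$ with $[l_1,r_1]\subseteq B_{L^{1/5}}(x_1)$.
\end{itemize}

\begin{lemma}\label{l.nest}
There is an $h$ such that, for every $k\geq1$, if
\begin{enumerate}
\item $E\leq E_N+\gamma_k/4$
\item $Q$ has radius $L\geq C_k$
\item $Q_1$ contains a $k$-nest of depth $n$ with $r_1-l_1\leq L$,
\end{enumerate}
then at most $L^{N+1}$ elements of $\{0,1\}^n$ are resonant.
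\end{lemma}

\begin{proof}
Let $W_i=\beta_{l_i}\nu_{l_i}+\beta_{r_i}\nu_{r_i}$, and let $\Omega\subseteq Q$ consist of the configurations with a particle in $[l_1,r_1]$. For every $\tau$ we have $\chi_k=1$ on $\Omega$.

\begin{claim}\label{cl.dominate}
If $\lambda\leq E_N+\gamma_k/2$ and $H_\tau\psi=\lambda\psi$ in $\Omega$, then
\begin{equation*}
\sum_{j>i}\ip\psi{W_j\psi}\leq\tfrac12\ip\psi{W_i\psi}\qquad\text{and}\qquad\|\psi\|^2_{\{l_i\leq x_1\leq l_i+1\}}\leq C\ip\psi{W_i\psi}.
\end{equation*}
\end{claim}

Apply Lemma \ref{l.wall} with $\rho(x)=\max_j\dist(x_j,\Z\setminus[l_i,r_i])$. We have $\chi_1=1$ on $\{1\leq\rho\leq h+1\}$ and $W_i\geq b$ on $\{\rho=1\}$. Therefore $t_1=a_1+t_2\leq C\ip\psi{W_i\psi}$, which gives the second bound. Also $t_{h+1}\leq\theta^ht_1$, and $\sum_{j>i}W_j\leq Nv\chi_11_{\{\rho\geq h+1\}}$. The first bound follows once $h$ is large, independently of $k$.

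On functions supported in $\Omega$ we have $H_\tau-E\geq\gamma_k/2$. So each $\varphi:Q\setminus\Omega\to\R$ has a unique extension $\psi_\tau$ with $H_\tau\psi_\tau=E\psi_\tau$ in $\Omega$. The Schur complement $S_\tau\varphi=(H_\tau-E)\psi_\tau|_{Q\setminus\Omega}$ is symmetric and has norm at most $C_k$. Every extension $f$ of $\varphi$ satisfies
\begin{equation}\label{e.schur}
\ip f{(H_\tau-E)f}=\ip\varphi{S_\tau\varphi}+\ip{f-\psi_\tau}{(H_\tau-E)(f-\psi_\tau)}.
\end{equation}

\begin{claim}
If $\tau'$ is the lexicographic successor of $\tau$, and they first differ at $i$, then $\ip\varphi{(S_{\tau'}-S_\tau)\varphi}\geq c_k\ip{\psi_\tau}{W_i\psi_\tau}$.
\end{claim}

We have $H_{\tau'}-H_\tau=W_i-\sum_{j>i}W_j$. Take $f=\psi_{\tau'}$ in \eqref{e.schur} and use Claim \ref{cl.dominate} to get
\begin{equation*}
\ip\varphi{(S_{\tau'}-S_\tau)\varphi}\geq\tfrac12\ip{\psi_{\tau'}}{W_i\psi_{\tau'}}+\tfrac12\gamma_k\|\psi_{\tau'}-\psi_\tau\|^2.
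\end{equation*}
This proves the claim, since $0\leq W_i\leq Nv$.

In particular, the $2^n$ matrices $S_\tau$ form a chain. Suppose $\tau$ is resonant and has a successor $\tau'$. Let $f$ be the normalized eigenfunction and $\varphi=f|_{Q\setminus\Omega}$. Both $\|\psi_\tau-f\|$ and $\|S_\tau\varphi\|$ are at most $\eta=C_ke^{-L^{1/4}}$.

Starting at the maximum of $|f|$, use Lemma \ref{l.cone} to move the first particle to $l_i$ or $l_i+1$. Claim \ref{cl.dominate} then gives $\ip f{W_if}\geq e^{-CL^{1/5}}$. Hence $\ip\varphi{(S_{\tau'}-S_\tau)\varphi}\geq6\eta$ for large $L$. By Lemma \ref{l.chain}, there are at most $1+C_kL^{N+1/4}$ resonant $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.wegner} for $d=1$]
We may take $j=1$ and fix the potential outside $Q_1$. Let $n=\lceil(q+N+3)\log_2L\rceil$. Apart from a remainder at each end, divide $Q_1$ into blocks of $4nk'$ cells, with $k'$ to be chosen.

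Starting from the middle of a block, list the first $2n$ open cells on each side, and pair them in order. The block \emph{succeeds} if
\begin{itemize}
\item each listed cell is among the first $k'$ cells after the preceding one (after the middle, for the first)
\item at least $n$ of the pairs have equal bits at their two centers.
\end{itemize}
Blocks succeed independently. If $\kappa'>0$ is the probability that a cell is open, then the probability of success is at least
\begin{equation*}
\tfrac12\big(1-(1-\kappa')^{k'}\big)^{4n}\geq L^{-1/20},
\end{equation*}
provided $k'$ is large in terms of $q$. Thus, except with probability $e^{-L^{1/10}}$, the set $B_{L^{1/5}}(u)$ contains a successful block for every $u\in Q_1$.

The first $n$ matching pairs of a successful block form a $k$-nest with $k=k'(2h+1)$. Put $\ep=\gamma_k/4$. Condition on all $(\alpha_u,\beta_u)$, on which pairs of the block match, and on all bits off the nest. Then $\tau$ is uniform, so it is resonant with probability at most $2^{-n}L^{N+1}\leq L^{-q-2}$. Off the exceptional event above, any eigenvalue within $e^{-L^{1/4}}$ of $E$ makes the nest of some block resonant. Sum over the blocks.
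\end{proof}

\section{Wegner estimate for bound particles}\label{s.bound}

In this section $d\geq2$ and $w$ binds $N$ particles. Let $g$ and $X$ be as in Lemma \ref{l.tube}. We may assume $q$ is large in terms of $N$ and $d$. We choose $s_0$ large in terms of $q$, then $s_1$ large in terms of $s_0$, and then
\begin{equation*}
\ep=\tfrac12\min\{g,s_0^{-1/8},s_1^{-1/16}\}.
\end{equation*}
Fix $E\leq E_N+\ep$.

\begin{definition}
A cube $Q$ of radius $s$ is good if $\|R_Q\|\leq e^{s^{1/4}}$ and $|R_Q(x,y)|\leq e^{-s^{1/2}}$ for $|x-y|\geq s$. Otherwise it is bad.
\end{definition}

Theorem \ref{t.wegner} follows once we show, by induction on $s\geq s_0$, that
\begin{equation}\label{e.induct}
\P[Q\text{ is bad}]\leq s^{-q}\quad\text{for every cube $Q$ of radius }s.
\end{equation}
For $s\leq s_1$, this follows from Lemma \ref{l.coercive}, Remark \ref{r.net}, and the Combes--Thomas estimate. A split cube has $H_Q-E\geq g/2$, so it is good for every potential.

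\subsection{Free sites}

Let $\cS=\{2^{10j}s_0:j\geq0\}$.

\begin{definition}
For $t\in\cS$, a site $u$ is $t$-free if
\begin{enumerate}
\item every site of $B_{s_0}(u)$ is within distance $k(s_0)$ of a high site other than $u$
\item for each $s\in\cS$ with $s\leq t$, every cube of radius $s$ in $Q_{3s}(\bu)$ is good.
\end{enumerate}
\end{definition}

A \emph{path} is a sequence of sites with steps of length at most $2$. Let $\mathcal P_t(c)$ be the event that some path in $B_{100t}(c)$ starts in $B_t(c)$, ends outside $B_{98t}(c)$, and contains no $t$-free site. It depends only on the potential in $B_{103t}(c)$. The next proof is the usual renormalization for Boolean percolation; compare \cite{G}.

\begin{lemma}\label{l.percolation}
If $t\in\cS$ and \eqref{e.induct} holds for $s\leq t$, then $\P[\mathcal P_t(c)]\leq t^{-q/2}$.
\end{lemma}

\begin{proof}
Write $\pi_t=\P[\mathcal P_t(c)]$. For $t=s_0$, a union bound shows that all sites of $B_{100t}(c)$ are $t$-free with probability at least $1-t^{-q/2}$.

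Let $t'=2^{10}t$. Except with probability $Ct^{Nd-q}$, every $t$-free site of $B_{100t'}(c)$ is $t'$-free. In that case a path witnessing $\mathcal P_{t'}(c)$ has no $t$-free site. Consider its first site and its first site outside $B_{50t'}(c)$. They give $c_1,c_2\in t\Z^d\cap B_{100t'}(c)$, more than $206t$ apart, for which $\mathcal P_t(c_1)$ and $\mathcal P_t(c_2)$ hold. By independence,
\begin{equation*}
\pi_{t'}\leq C\pi_t^2+Ct^{Nd-q}.
\end{equation*}
The lemma follows by induction, since $q$ and $s_0$ are large.
\end{proof}

At a free site, the response of the resolvent has a sign even though $\nu_u$ has large rank. For $D\subseteq Q$ and $\mu\in[1,2]$, write
\begin{equation*}
K=H_Q-E+\mu1_D\qquad\text{and}\qquad G=K^{-1}.
\end{equation*}

\begin{lemma}\label{l.response}
If
\begin{enumerate}
\item $\ell\in\cS$ and $Q$ has radius at least $\ell$
\item $\|G\|\leq e^{5\ell^{1/4}}$
\item $u$ is $\ell$-free and $Q_{3\ell}(\bu)\cap D=\emptyset$
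\item $|\tau|\geq b$ and $V_u+\tau\in[0,v]$,
\end{enumerate}
then $G^1=(K+\tau\nu_u)^{-1}$ exists, $\|G^1\|\leq C_{s_0}e^{10\ell^{1/4}}$, and
\begin{equation*}
|\ip\varphi{(G-G^1)\varphi}|\geq c_{s_0}\ip{G\varphi}{\nu_uG\varphi}\quad\text{for all }\varphi.
\end{equation*}
\end{lemma}

\begin{proof}
We compare $G$ with the inverse of a positive operator.

\begin{claim}
If $|x-\bu|>s_0$, then $|G(x,y)|\leq e^{7|x-\bu|^{1/4}}$ for all $y$.
\end{claim}

If $|x-\bu|>\ell$, use hypothesis (2). Otherwise consider the cubes $Q^s(x)$ for $s\in\cS$ with $|x-\bu|\leq s\leq\ell$. They are nested, good, and disjoint from $D$. The smallest has resolvent of norm at most $e^{6|x-\bu|^{1/4}}$. By \eqref{e.gri}, passing from $R_{Q^s(x)}(x,y)$ to the next resolvent, or from the last one to $G(x,y)$, costs at most $Cs^{Nd}e^{6s^{1/4}-s^{1/2}}$. These errors sum to less than $1$, which proves the claim.

Let $Y=g1_{X\setminus Q_{s_0}(\bu)}$, $\gamma=s_0^{-1/8}$, and $k=k(s_0)$. Lemmas \ref{l.coercive} and \ref{l.tube} give
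\begin{equation*}
(1+g/\gamma_k)(H-E_N+Y)\geq H-E_N+g1_X\geq g/2.
\end{equation*}
This holds both before and after the change at $u$. Hence $K+Y\geq\gamma$ and $K+Y+\tau\nu_u\geq\gamma$.

Let $\tilde G=(K+Y)^{-1}$ and $\tilde M=\nu_u^{1/2}\tilde G\nu_u^{1/2}$, so that $0\leq\tilde M\leq N/\gamma$. If $\tau<0$, then $K+Y\geq(|\tau|+\gamma/N)\nu_u$, and so $\tilde M\leq(|\tau|+\gamma/N)^{-1}$. For either sign of $\tau$, we obtain
\begin{equation}\label{e.sign}
c\gamma\leq\operatorname{sign}(\tau)(\tau^{-1}+\tilde M)\leq C/\gamma.
\end{equation}

If $Y(x)\neq0$, then every particle of $x$ is at distance at least $|x-\bu|-C$ from $u$. The Combes--Thomas estimate gives $\|\nu_u^{1/2}\tilde G\delta_x\|\leq e^{-|x-\bu|^{1/2}}$ for such $x$. Insert this and the claim into
\begin{equation*}
G=\tilde G+\tilde GY\tilde G+\tilde GYGY\tilde G.
\end{equation*}
It follows that $M=\nu_u^{1/2}G\nu_u^{1/2}$ satisfies $\|M-\tilde M\|\leq e^{-s_0^{1/2}}$. So \eqref{e.sign} holds for $M$ as well. The lemma now follows from
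\begin{equation*}
G-G^1=G\nu_u^{1/2}(\tau^{-1}+M)^{-1}\nu_u^{1/2}G.\qedhere
\end{equation*}
\end{proof}

\subsection{The induction step}

\begin{lemma}\label{l.step}
If $L>s_1$ and \eqref{e.induct} holds for $s_0\leq s<L$, then it holds for $s=L$.
\end{lemma}

\begin{remark}
Let $\ell$ be the largest element of $\cS$ not exceeding $L^{1/(60Nd)}$, and $t$ the largest not exceeding $\ell^{1/4}$. The proof uses these quantities:
\begin{center}
\begin{tabular}{rl}
$t$ & distance traveled to reach a free site\\
$10\ell$ & thickness of a slab\\
$\Lambda=4N\ell$ & size of a defect\\
$T=\lfloor L^{1/6}\rfloor$ & number of slabs\\
$\theta=e^{-\ell^{1/2}}$ & decay across a slab\\
$\eta=e^{-L^{1/4}}$ & width of the resonance
\end{tabular}
\end{center}
\end{remark}

\begin{proof}
Constants may now depend on $q$ and $s_0$. We write $a\lesssim a'$ for $a\leq e^{C\ell^{1/4}}a'$. This notation absorbs powers of $L$, while any fixed positive power of $\theta$ beats the implied factor. Let $Q$ have radius $L$.

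{\bf Step 1.} We isolate the defects. A site $c$ is a \emph{defect} if $\mathcal P_t(c)$ holds, or if $Q_\Lambda(\bc)$ contains a bad cube with radius in $\cS\cap[t,\ell]$. This depends only on the potential in $B_\Lambda(c)$. By Lemma \ref{l.percolation}, it has probability at most $t^{-q/2}+C\ell^{Nd}t^{-q}\leq L^{-d-2}$.

Let $J=\lceil q\rceil$. By independence, the probability that the support of $Q$ contains $J+1$ defects pairwise more than $2\Lambda$ apart is at most $L^{-q-1}$. Otherwise there are $c_1,\dots,c_J$ in the support such that
\begin{equation}\label{e.defects}
\text{every defect in the support of $Q$ lies in }\textstyle\bigcup_jB_{2\Lambda}(c_j).
\end{equation}
There are at most $L^C$ such lists. Fix one, and let $D=Q\cap\bigcup_jQ_{3\Lambda}(\bc_j)$. Note that $|D|\leq C\ell^{Nd}$.

Bad cubes are unsplit. So, under \eqref{e.defects}, every bad cube of radius $\ell$ in $Q$ lies in $D$. By \eqref{e.gri}, for any $f$ and any $x\in Q\setminus D$,
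\begin{equation}\label{e.local}
|f(x)|\leq e^{\ell^{1/4}}\|(H_Q-E)f\|_{Q^\ell(x)}+C\ell^{Nd}\theta\max_{|z-x|\leq3\ell}|f(z)|.
\end{equation}

\begin{claim}
If \eqref{e.defects} holds and $\dist(E,\sigma(H_Q))\geq\eta$, then $Q$ is good.
\end{claim}

Let $|x-y|\geq L$ and $f=R_Q(\cdot,y)$. Some annulus about $x$, of width $cL$ and outer radius less than $L$, misses $D$. Iterating \eqref{e.local} gives $|f|\leq\eta^{-1}e^{-cL/\ell}$ on its two middle layers. Then \eqref{e.cut} gives $|f(x)|\leq C|Q|\eta^{-2}e^{-cL/\ell}\leq e^{-L^{1/2}}$, as claimed.

Let $\cA_0$ be the event that \eqref{e.defects} holds and $\dist(E,\sigma(H_Q))<\eta$. It remains to show that $\P[\cA_0]$ is smaller than every power of $L$.

{\bf Step 2.} We reduce to a matrix indexed by $D$.

\begin{claim}
There is a deterministic $\mu\in[1,2]$ such that the event $\cA_1=\cA_0\cap\{\|G\|\leq e^{5\ell^{1/4}}\}$ has $\P[\cA_1]\geq\frac12\P[\cA_0]$.
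\end{claim}

On $\cA_0$, either $|f|$ is maximal in $D$ or we may apply \eqref{e.local} at its maximum. In both cases $\|f\|\leq e^{2\ell^{1/4}}(\|Kf\|+\|f\|_D)$. The ordered eigenvalues of $K$ are non-decreasing and piecewise analytic in $\mu$. Each has derivative $\|f\|_D^2$, where $f$ is a normalized eigenfunction. While the eigenvalue has modulus at most $e^{-5\ell^{1/4}}$, this derivative is at least $\frac14e^{-4\ell^{1/4}}$. So the $\mu$ for which $\|G\|>e^{5\ell^{1/4}}$ have measure at most $8|Q|e^{-\ell^{1/4}}\leq\frac12$. The claim follows from Fubini's theorem.

Let $S=1_DG1_D-\mu^{-1}$, acting on $\R^D$. For $V\in\cA_1$, take a normalized $f$ with $(H_Q-E)f=\lambda f$ and $|\lambda|<\eta$. Put $\varphi=\mu1_Df$ and $\psi=G\varphi$. Then $\psi=f-\lambda Gf$, so
\begin{equation}\label{e.null}
\|\varphi\|\leq2,\qquad\|\psi-f\|\lesssim\eta,\qquad\|S\varphi\|\lesssim\eta.
\end{equation}

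{\bf Step 3.} We set up the slabs. For a site $u$, let $\rho(u)$ be the distance from its first coordinate to the set of first coordinates of $c_1,\dots,c_J$. For a configuration, let $\rho(x)=\max_j\rho(x_j)$. Then $\rho\leq3\Lambda$ on $D$. Put
\begin{equation*}
r_i=4\Lambda+10\ell i,\qquad F_i=\{u:r_i<\rho(u)\leq r_{i+1}\},\qquad\Omega_i=\{x\in Q:\rho(x)>r_i\}.
\end{equation*}
Changing the potential at sites with $\rho>r_i$ changes $K$ by a bounded function supported in $\Omega_i$. By \eqref{e.local}, for $V\in\cA_1$ and $h\in\R^D$,
\begin{equation}\label{e.decay}
\|Gh\|^2_{\{\rho>r_i+3\ell\}}\leq\theta\|Gh\|^2_{\Omega_i}.
\end{equation}

For $1\leq i\leq T$, at most $CL^{1/5}$ first coordinates have $\rho\leq r_i$. Start at the maximum of $|f|$, and use Lemma \ref{l.cone} to move the first coordinate of $x_1$ toward the farther face of $Q$. We reach $\Omega_i$ within $CL^{1/5}$ steps. With \eqref{e.null}, this gives
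\begin{equation}\label{e.lower}
A_i:=\|\psi\|_{\Omega_i}\geq e^{-CL^{1/5}}.
\end{equation}

Define a positive definite matrix $\Gamma_i$ on $\R^D$ by
\begin{equation*}
\ip h{\Gamma_ih}=\|Gh\|^2_{\Omega_i}+\eta\theta^i\|h\|^2.
\end{equation*}
Call $i$ a \emph{gap index} of $V$ if $\Gamma_i^{-1/2}S\Gamma_i^{-1/2}$ has no singular value in $[\theta,\theta^{-1}]$. Every eigenvalue $\lambda$ of this matrix then satisfies $|\lambda|\leq\theta(1+\lambda^2)$, so
\begin{equation}\label{e.gap}
|\ip h{Sh}|\leq\theta\big(\ip h{\Gamma_ih}+\|\Gamma_i^{-1/2}Sh\|^2\big)\quad\text{for all }h\in\R^D.
\end{equation}
By \eqref{e.decay} we have $\Gamma_{i+1}\leq\theta\Gamma_i$. So each ordered singular value is multiplied by at least $\theta^{-1}$ when $i$ increases by one. Hence all but $3|D|$ indices are gap indices.

Consider $\rho$ as a function on the interval of first coordinates of a factor $Q_j$. Call $i$ \emph{critical} if, for some $j$, this function has a weak local maximum, possibly at an endpoint, with value in $(r_i,r_{i+1}]$. There are at most $C$ critical indices.

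Thus every $V\in\cA_1$ has a run of $T'=\lfloor cT\ell^{-Nd}\rfloor$ consecutive non-critical gap indices in $[1,T]$. Fix one of the at most $T$ possible runs. Let $\cA\subseteq\cA_1$ be the event that all indices in it are gap indices. We check the hypothesis of Lemma \ref{l.blocks} for $\cA$, the slabs of this run, and an initial block consisting of all sites with smaller $\rho$.

{\bf Step 4.} We find the site to change. Fix $i$ in the run, and fix the potential on $\{\rho\leq r_i\}$.

\begin{claim}\label{cl.site}
There is a set $U\subseteq F_i$ with $|U|\leq C\ell^{Nd+d}$ such that every $V\in\cA$ with these fixed values has an $\ell$-free site $u\in U$ with $A_i^2\lesssim\ip\psi{\nu_u\psi}$.
\end{claim}

We may assume some $V^0\in\cA$ has the fixed values. Let $G^0$ be its resolvent. There is a set $Z\subseteq\Omega_i$ of at most $|D|$ points such that
\begin{equation*}
\max_{\Omega_i}|G^0h|\leq|D|\max_Z|G^0h|\quad\text{for all }h\in\R^D.
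\end{equation*}
Indeed, take a basis of the space of functions $G^0h|_{\Omega_i}$, choose points maximizing the modulus of the determinant of its values, and apply Cramer's rule. Let $U$ consist of the sites of $F_i$ within distance $3\ell$ of a particle of a point of $Z$.

Now let $V\in\cA$ have the fixed values. The difference $W=\mathbf V-\mathbf V^0$ is supported in $\Omega_i$, and $\psi^0=G^0\varphi$ satisfies
\begin{equation*}
\psi=\psi^0-GW\psi^0\qquad\text{and}\qquad\psi^0=\psi+G^0W\psi.
\end{equation*}
The first identity gives $A_i\lesssim|\psi^0(z)|$ for some $z\in Z$. By \eqref{e.local}, $|G^0(z,y)|\lesssim\theta$ when $|y-z|>2\ell$. The second identity therefore gives a point $y\in\Omega_i$ with $|y-z|\leq2\ell$ and $A_i\lesssim|\psi(y)|$. By \eqref{e.decay}, $\rho(y)\leq r_i+3\ell$.

Choose $j$ with $\rho(y_j)=\rho(y)$, and put $c=y_j$. Since $i$ is not critical, there is a direction along the first axis in which $\rho$ increases from $c$, inside $Q_j$, until it exceeds $r_{i+1}$. Also $H_Q\psi=E\psi$ in $\Omega_i$. Use Lemma \ref{l.cone} to move particle $j$ in this direction until it leaves $B_{98t}(c)$. This takes at most $99t$ steps, so $A_i\lesssim|\psi|$ along the way.

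By \eqref{e.defects}, $c$ is not a defect. So the particle visits a $t$-free site $u\in B_{100t}(c)$. This site is $\ell$-free, because $Q_{3\ell}(\bu)\subseteq Q_\Lambda(\bc)$. It lies in $U$, which proves the claim.

{\bf Step 5.} We show that the change cannot be undone.

\begin{claim}
Let $V$ and $u$ be as in Claim \ref{cl.site}. No $V'\in\cA$ has $|V'_u-V_u|\geq b$ and $V'=V$ on $\{\rho\leq r_{i+1}\}\setminus\{u\}$.
\end{claim}

Suppose such a $V'$ exists, and write $G',S',\Gamma_i'$ for its matrices. We keep the vector $\varphi$ belonging to $V$, and put $\psi'=G'\varphi$. Since $\psi'=\psi-G'(\mathbf V'-\mathbf V)\psi$, we have $\|\psi'\|_{\Omega_i}\lesssim A_i$. For $h\in\R^D$,
\begin{equation*}
|\ip h{S'\varphi}|\leq|\ip h{S\varphi}|+|\ip{G'h}{(\mathbf V'-\mathbf V)\psi}|\lesssim(\eta^{1/2}\theta^{-i/2}+A_i)\ip h{\Gamma'_ih}^{1/2}.
\end{equation*}
We have $\theta^{-T}\leq e^{L^{1/5}}$, so \eqref{e.lower} gives $\eta\theta^{-i}\leq A_i^2$. Thus both $\ip\varphi{\Gamma_i'\varphi}$ and $\|(\Gamma_i')^{-1/2}S'\varphi\|^2$ are $\lesssim A_i^2$. Since $i$ is a gap index of $V'$, \eqref{e.gap} gives $|\ip\varphi{S'\varphi}|\lesssim\theta A_i^2$. The same bound holds for $S$, by \eqref{e.null}. Hence
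\begin{equation*}
|\ip\varphi{(G-G')\varphi}|\lesssim\theta A_i^2.
\end{equation*}

Let $G^1$ be the resolvent from Lemma \ref{l.response} with $\tau=V'_u-V_u$. The remaining difference $W=\mathbf V'-\mathbf V-\tau\nu_u$ is supported in $\Omega_{i+1}$. By the resolvent identity and \eqref{e.decay} for $V'$,
\begin{equation*}
|\ip\varphi{(G^1-G')\varphi}|=|\ip{\psi'}{W\psi'}+\ip{W\psi'}{G^1W\psi'}|\lesssim\|\psi'\|^2_{\Omega_{i+1}}\lesssim\theta A_i^2.
\end{equation*}
Combining these bounds with Claim \ref{cl.site} and Lemma \ref{l.response}, we get
\begin{equation*}
A_i^2\lesssim\ip\psi{\nu_u\psi}\lesssim|\ip\varphi{(G-G^1)\varphi}|\lesssim\theta A_i^2.
\end{equation*}
This is impossible for large $L$, and the claim follows.

Lemma \ref{l.blocks} now gives $\P[\cA]\leq\exp(-cT\ell^{-3Nd})\leq e^{-L^{1/10}}$. Therefore
\begin{equation*}
\P[Q\text{ is bad}]\leq L^{-q-1}+2TL^Ce^{-L^{1/10}}\leq L^{-q}.\qedhere
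\end{equation*}
\end{proof}

This proves \eqref{e.induct} and completes the proof of Theorem \ref{t.wegner}.

\section{Multiscale analysis}\label{s.msa}

A cube $Q=Q_L(x)$ is \emph{$(E,m)$-regular} if $E\notin\sigma(H_Q)$ and $|R_Q(x,y)|\leq e^{-mL}$ whenever $|y-x|=L$. By \eqref{e.gri}, a solution of $H\psi=E\psi$ in such a cube satisfies
\begin{equation}\label{e.regular}
|\psi(x)|\leq e^{-mL}\sum_{|z-x|=L+1}|\psi(z)|.
\end{equation}
The cube is \emph{$E$-resonant} if $\dist(E,\sigma(H_Q))<\frac12e^{-L^{1/4}}$. The cubes $Q_L(x)$ and $Q_L(y)$ are \emph{separated} if $d_H(x,y)>6NL$.

\begin{theorem}\label{t.msa}
Assume the hypotheses of Theorem \ref{t.main}. For every $p>8Nd$ there are $\ep,m>0$ and scales $L_{k+1}=L_k^2$ with the following property. Given two separated cubes of radius $L_k$, with probability at least $1-3L_k^{-p}$, for every $E\leq E_N+\ep$ one of the two is $(E,m)$-regular.
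\end{theorem}

\begin{proof}
Let the number of particles $n$ range over $1,\dots,N$ if $d=1$, and let $n=N$ if $d\geq2$. Put $p_n=3^{N-n}p$ and $q=3^Np$. Let $\ep_0$ work in Theorem \ref{t.wegner} for all these $n$, with $\ep_0\leq g/2$ if $d\geq2$. We take $L_0$ large and then $\ep\leq\ep_0/2$ small. Put $m_0=L_0^{-1/8}$ and $m_{k+1}=m_k-3L_k^{-1/2}$, so that $m_k\geq m:=m_0/2$.

\begin{claim}\label{cl.two}
For separated $n$-particle cubes of radius $L\geq L_0$, the probability that both are $E$-resonant for a common $E\leq E_n+\ep$ is at most $CL^{Nd-q}$.
\end{claim}

If $d=1$, one cube has a factor disjoint from the support of the other. Condition on the potential outside this factor, and apply Theorem \ref{t.wegner} at each eigenvalue of the other cube below $E_n+\ep_0$. If $d\geq2$, split cubes are never resonant at these energies. Separated unsplit cubes have disjoint supports, so the same argument applies.

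Call an $n$-particle cube of radius $L_k$ \emph{localizing} if, for each $E\leq E_n+\ep$, it is $E$-resonant or $(E,m_k)$-regular. By Claim \ref{cl.two}, it is enough to prove
\begin{equation}\label{e.localizing}
\P[Q_{L_k}(x)\text{ is not localizing}]\leq L_k^{-p_n}.
\end{equation}

{\bf Step 1.} Let $k=0$ and $L=L_0$. For $d\geq2$, use Lemma \ref{l.coercive}, Remark \ref{r.net}, and the Combes--Thomas estimate.

For $d=1$, put $r=\lceil L^{1/2}\rceil$ and take $\ep\leq\gamma_r/2$. Except with probability $e^{-cL^{1/2}}$, we have $\chi_r=1$ on $Q$, and each half of each factor contains $cL$ high sites. Then $\psi=R_Q(\cdot,x)$ has norm at most $2/\gamma_r$. Apply Lemma \ref{l.wall} with $\rho(z)=\pm(z_j-x_j)$ at each of those high sites. This gives $|\psi(y)|^2\leq C\gamma_r^{-3}e^{-cL}\leq e^{-2m_0L}$ when $|y-x|=L$.

{\bf Step 2.} Assume \eqref{e.localizing} at the scale $\ell=L_k$, and consider a split cube $Q=Q'\times Q''$ of that radius. If $d\geq2$, it is localizing by the Combes--Thomas estimate. If $d=1$, we claim it is localizing whenever $Q'$ and $Q''$ are.

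Indeed, suppose $Q$ is not $E$-resonant and, say, $|y'-x'|=\ell$. Expanding in an orthonormal eigenbasis $(\lambda_a,f_a)$ of $H_{Q''}$ gives
\begin{equation*}
R_Q(x,y)=\sum_af_a(x'')f_a(y'')(H_{Q'}-(E-\lambda_a))^{-1}(x',y').
\end{equation*}
If the two groups have $n'$ and $n''$ particles, then $E-\lambda_a\leq E_n+\ep-E_{n''}\leq E_{n'}+\ep$. Moreover, $Q'$ is not resonant at $E-\lambda_a$. Since $\sum_a|f_a(x'')f_a(y'')|\leq1$, the claim follows.

{\bf Step 3.} Let $Q=Q_L(x)$ with $L=\ell^2$. We exclude three events concerning its subcubes of radius $\ell$:
\begin{itemize}
\item some split subcube is not localizing
\item three subcubes with disjoint supports are not localizing
\item two separated subcubes are resonant at a common $E\leq E_n+\ep$.
\end{itemize}
Their total probability is at most
\begin{equation*}
C\ell^{2Nd-3p_n}+C\ell^{6Nd-3p_n}+C\ell^{5Nd-q}\leq L^{-p_n}.
\end{equation*}

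Off these events, fix $E\leq E_n+\ep$ at which $Q$ is not resonant. The centers of the non-localizing subcubes lie within $6N\ell$ of at most two points. The centers of the $E$-resonant subcubes lie within $6N\ell$ of at most $n^n$ points. All other subcubes are $(E,m_k)$-regular.

Let $|y-x|=L$, and put $M(r)=\max_{|z-x|\leq r}|R_Q(z,y)|$ and $r_i=i(\ell+2)$. For all but $C$ indices $0\leq i\leq\ell-3$, every $z$ with $r_i\leq|z-x|\leq r_i+1$ is the center of a regular subcube. For those indices, \eqref{e.cut} and \eqref{e.regular} give
\begin{equation*}
M(r_i)\leq e^{2\ell^{1/2}-m_k\ell}M(r_{i+1}).
\end{equation*}
Since $M$ is non-decreasing and at most $2e^{\ell^{1/2}}$, we obtain $M(0)\leq e^{-m_{k+1}L}$. This proves \eqref{e.localizing} at the scale $L_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Apply Theorem \ref{t.msa} with an exponent greater than $2p$ and $8Nd$. By the Borel--Cantelli lemma, almost surely, for all large $k$, its conclusion holds for all separated pairs of radius $L_k$ with centers in $Q_{L_{k+2}}(0)$.

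Let $\psi$ be a polynomially bounded solution of $H\psi=E\psi$ with $E\in I$ and $\psi(x_0)\neq0$. By \eqref{e.regular}, the cube $Q_{L_k}(x_0)$ is not $(E,m)$-regular for large $k$. So $Q_{L_k}(z)$ is regular whenever $7NL_k\leq|z|\leq L_{k+2}$. If $14NL_k\leq|x|\leq14NL_{k+1}$, we may iterate \eqref{e.regular} from $x$ at least $\lfloor|x|/(4L_k)\rfloor$ times. This gives $|\psi(x)|\leq e^{-cm|x|}$ for large $|x|$.

For a bounded lattice Schr\"odinger operator, spectrally almost every energy admits a non-zero polynomially bounded solution \cite[Section 7]{K}. Assertion (1) follows.

Let $(\psi_a)$ be an orthonormal eigenbasis of the range of $1_I(H)$. Suppose the conclusion of Theorem \ref{t.msa} holds for $Q_{L_k}(x)$ and $Q_{L_k}(y)$. For each $a$, apply \eqref{e.regular} at whichever cube is regular. The Cauchy--Schwarz and Bessel inequalities give
\begin{equation*}
\sup_t|\ip{\delta_y}{e^{-itH}1_I(H)\delta_x}|\leq\sum_a|\psi_a(x)\psi_a(y)|\leq CL_k^{Nd}e^{-mL_k}.
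\end{equation*}
The left side is always at most $1$. Choosing $k$ with $6NL_k<d_H(x,y)\leq6NL_{k+1}$ and taking expectations gives (3). For fixed $x$, the Borel--Cantelli event above bounds the left side by $e^{-cm|y|^{1/2}}$ for all large $|y|$. This gives (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKW} M. Aizenman, F. Germinet, A. Klein, and S. Warzel, \emph{On Bernoulli decompositions for random variables, concentration bounds, and spectral localization}, Probab. Theory Related Fields 143 (2009).

\bibitem{AW} M. Aizenman and S. Warzel, \emph{Localization bounds for multiparticle systems}, Comm. Math. Phys. 290 (2009).

\bibitem{BK} J. Bourgain and C. Kenig, \emph{On localization in the continuous Anderson--Bernoulli model in higher dimension}, Invent. Math. 161 (2005).

\bibitem{CKM} R. Carmona, A. Klein, and F. Martinelli, \emph{Anderson localization for Bernoulli and other singular potentials}, Comm. Math. Phys. 108 (1987).

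\bibitem{C} V. Chulaevsky, \emph{Density of states under non-local interactions III. $N$-particle Bernoulli--Anderson model}, arXiv:1711.03326.

\bibitem{CS} V. Chulaevsky and Y. Suhov, \emph{Multi-particle Anderson localisation: induction on the number of particles}, Math. Phys. Anal. Geom. 12 (2009).

\bibitem{DS} J. Ding and C. K. Smart, \emph{Localization near the edge for the Anderson Bernoulli model on the two dimensional lattice}, Invent. Math. 219 (2020).

\bibitem{DK} H. von Dreifus and A. Klein, \emph{A new proof of localization in the Anderson tight binding model}, Comm. Math. Phys. 124 (1989).

\bibitem{E1} T. Ekanga, \emph{Localization at low energies in the multi-particle tight-binding model}, arXiv:1201.2339.

\bibitem{E2} T. Ekanga, \emph{Wegner bounds for $N$-body interacting Bernoulli--Anderson models in one dimension}, arXiv:1612.08303.

\bibitem{E3} T. Ekanga, \emph{On complete localization for the one-dimensional multi-particle Anderson--Bernoulli model with infinite range interaction}, arXiv:1705.00906.

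\bibitem{G} J.-B. Gou\'er\'e, \emph{Subcritical regimes in the Poisson Boolean model of continuum percolation}, Ann. Probab. 36 (2008).

\bibitem{I} J. Z. Imbrie, \emph{Localization and eigenvalue statistics for the lattice Anderson model with discrete disorder}, Rev. Math. Phys. 33 (2021).

\bibitem{K} W. Kirsch, \emph{An invitation to random Schr\"odinger operators}, Panor. Synth\`eses 25 (2008).

\bibitem{KN} A. Klein and S. T. Nguyen, \emph{The bootstrap multiscale analysis for the multi-particle Anderson model}, J. Stat. Phys. 151 (2013).

\bibitem{LLZ} L. Li, S. Liu, and L. Zhang, \emph{Localization near the edge for the lattice Anderson--Bernoulli model in general dimension}, arXiv:2609.30209.

\bibitem{LZ} L. Li and L. Zhang, \emph{Anderson--Bernoulli localization on the three-dimensional lattice and discrete unique continuation principle}, Duke Math. J. 171 (2022).

\bibitem{LSZ} S. Liu, Y. Shi, and Z. Zhang, \emph{Anderson localization for the hierarchical Anderson--Bernoulli model on $\Z^d$}, arXiv:2604.18989.

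\end{thebibliography}

\end{document}
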